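\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\bipc}{\textsf{\textup{bi-IPC}}}
\newcommand{\bigd}{\textsf{\textup{bi-GD}}}
\newcommand{\bg}{\textsf{\textup{bi-GA}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Cb}{\mathfrak{C}}
\newcommand{\up}{{\uparrow}}
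\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\br}{br}
\let\leq=\leqslant
\let\nleq=\nleqslant
\let\geq=\geqslant

\title[Locally tabular logics of co-trees]{A short proof that the locally tabular bi-intermediate logics of co-trees are finitely axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bi-G\"odel algebras are the bi-Heyting algebras that satisfy $(p\to q)\lor(q\to p)$. They provide the algebraic semantics of the bi-intermediate logic of co-trees. Martins recently proved that this logic has exactly $\aleph_0$ locally tabular extensions and that each of them is finitely axiomatizable. His argument rests on the theory of better partial orders, in particular on the version of Higman's Lemma for these orders.

We give a short proof of the same theorem in which the only combinatorial tools are Hall's Marriage Theorem and Ramsey's Theorem. The idea is to compare two finite co-trees by counting how many of their branches belong to each upset of smaller co-trees.
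\end{abstract}
\maketitle

\section{Introduction}

\textit{Bi-intuitionistic logic} $\bipc$ enriches intuitionistic logic with a connective $\gets$ that is the order dual of implication \cite{Rauszer}. Its consistent axiomatic extensions, the \textit{bi-intermediate logics}, correspond bijectively to the nontrivial varieties of bi-Heyting algebras. A logic is finitely axiomatizable iff its variety is. It is \textit{locally tabular} (finitely many variables yield only finitely many inequivalent formulas) iff its variety is \textit{locally finite} (finitely generated members are finite).

Bezhanishvili, Martins and Moraschini \cite{BMM} began the study of the extensions of
\[
\bigd \coloneqq \bipc + (p\to q)\lor(q\to p),
\]
the logic of co-trees, whose variety $\bg$ consists of the \textit{bi-G\"odel algebras}. They found continuum many such extensions and characterized the locally tabular ones by means of a sequence $\Cb_1,\Cb_2,\dots$ of finite co-trees called \textit{combs}. Martins and Moraschini \cite{MM} then showed that local tabularity is decidable for finitely axiomatizable extensions of $\bigd$. More recently, Martins \cite[Thm.~4.4]{Martins} proved that:
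\begin{itemize}
\item[(C1)] the set of locally tabular extensions of $\bigd$ has cardinality $\aleph_0$;
\item[(C2)] each member of this set has a finite axiomatization.
\end{itemize}
The purpose of this paper is to give a simpler proof of (C1) and (C2), which appear in algebraic form as Theorem \ref{main}.

Let $\T_n$ be the set of finite co-trees that contain no copy of $\Cb_n$, and write $\X\leq_p\Y$ when $\X$ is a bi-p-morphic image of $\Y$. Given the results of \cite{BMM}, the whole difficulty is to show that $(\T_n,\leq_p)$ is a \textit{well partial order} (WPO), that is, every sequence $(\X_i)_{i\in\omega}$ in $\T_n$ has terms $\X_i\leq_p\X_j$ with $i<j$.

In \cite{Martins}, a member of $\T_{n+1}$ is split into an upper part and a multiset of members of $\T_n$. The multisets are ordered by a \textit{projectivity relation}, and the central theorem says that this construction preserves \textit{better partial orders} (BPOs). Its proof uses fronts, the Nash-Williams partition theorem, and Higman's Lemma for BPOs. The last of these is a substantial result, which goes back to \cite{NW68} and is usually proved with minimal bad arrays. We avoid all three, by means of two ingredients.

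\begin{enumerate}[\normalfont (i)]
\item \underline{\textbf{Counting in upsets}}

A co-tree in $\T_{n+1}$ is a chain, its \textit{stem}, placed above a family of \textit{branches} from $\T_n$. We record the length of the stem, the upset of $\T_n$ generated by the branches, and the number of branches lying in each upset of $\T_n$. By Hall's Theorem, comparing these data is enough to build a bi-p-morphism. If $\UU(P)$ denotes the upsets of a poset $P$ under reverse inclusion, the outcome is an order reflecting map
\begin{equation}\label{eq code}
\T_{n+1}\longrightarrow \omega\times\UU(\T_n)\times\UU\big(\UU(\T_n)\times\omega\big).
\end{equation}

\item \underline{\textbf{Tame partial orders}}

No multisets or words occur in (\ref{eq code}). So the induction on $n$ only needs a class of WPOs that contains $\omega$, is closed under $\times$ and $\UU$, and is inherited along order reflecting maps. The class of all WPOs is not closed under $\UU$ \cite{Rado}. The posets with no bad array on any $[\omega]^k$, which we call \textit{tame}, have all four properties, and each takes a few lines to check.
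\end{enumerate}

We also pass from WPOs to finite axiomatizations directly. Thus we need neither Citkin's characterization of Specht varieties (see \cite[Thm.~4.2]{Martins}) nor the semi-simplicity and congruence distributivity of $\bg$. The facts about bi-G\"odel algebras that we do use are Theorems \ref{duality} and \ref{criterion}. They are published in \cite{BMM} and are assumed in \cite{Martins} as well. No result proved in \cite{Martins} is assumed here.

Several steps have earlier sources. The decomposition of co-trees, the gluing of bi-p-morphisms, and the completion of a matching to a surjection follow \cite[Lems.~4.7, 4.8 \& 2.11]{Martins}. Tameness is the finite-dimensional part of Nash-Williams' definition of a better quasi-order \cite{NW65}; for such approximations see \cite{Marcone,Freund}. Its closure properties are proved by the standard arguments (see, e.g., \cite{Pequignot}). Matching two families by counting in upsets is a finite form of Strassen's criterion for stochastic domination \cite{Strassen}. The last step of the proof is familiar from modal logic (see \cite{Fine} and \cite[Sec.~2]{Zhang}). Our contribution is the map (\ref{eq code}), together with the observation that it makes Higman's Lemma unnecessary.

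Section \ref{Sec tame} contains the order theory, Section \ref{Sec bg} states what we need from \cite{BMM}, and Section \ref{Sec counting} proves the theorem.

\section{Tame partial orders}\label{Sec tame}

For a subset $A$ of a poset $P$, let $\up A\coloneqq\{p\in P\colon a\leq p\text{ for some }a\in A\}$, and define $\down A$ dually. We abbreviate $\up\{a\}$ and $\down\{a\}$ to $\up a$ and $\down a$. The set $A$ is an \textit{upset} if $A=\up A$. We write $Up(P)$ for the set of all upsets of $P$, the empty one included, and put
\[
\UU(P)\coloneqq (Up(P),\supseteq).
\]
Products of posets are ordered coordinatewise. A map $h\colon P\to Q$ is \textit{order reflecting} if $h(p)\leq h(p')$ implies $p\leq p'$.

Let $[H]^k$ be the set of $k$-element subsets of $H$. For a finite nonempty $s\subseteq\omega$, put
\[
s^-\coloneqq s\smallsetminus\{\max s\}\qquad\text{and}\qquad s^+\coloneqq s\smallsetminus\{\min s\}.
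\]
We use two classical theorems.

\begin{Theorem}\label{classical}
\leavevmode
\begin{enumerate}[\normalfont (i)]
\item \textup{(Ramsey \cite{Ramsey})} If $k\geq1$ and $[\omega]^k$ is colored with two colors, then $[H]^k$ is monochromatic for some infinite $H\subseteq\omega$.
\item \textup{(Hall \cite{Hall})} Let $I$ and $J$ be finite sets and let $N_i\subseteq J$ for $i\in I$. If $|S|\leq|\bigcup_{i\in S}N_i|$ for all $S\subseteq I$, then there is an injection $e\colon I\to J$ with $e(i)\in N_i$ for all $i\in I$.
\end{enumerate}
\end{Theorem}

\begin{defi}
An \textit{array} in a poset $P$ is a map $f\colon[\omega]^k\to P$, where $k$ is a positive integer. It is \textit{bad} if
\[
f(s^-)\nleq f(s^+)\quad\text{for all } s\in[\omega]^{k+1}.
\]
We call $P$ \textit{tame} if no array in $P$ is bad.
\end{defi}

Taking $k=1$ shows that every tame poset is a WPO.

\begin{Lemma}\label{closure}
Let $P$ and $Q$ be posets.
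\begin{enumerate}[\normalfont (i)]
\item The chain $\omega$ is tame.
\item If $Q$ is tame and $h\colon P\to Q$ is order reflecting, then $P$ is tame.
\item If $P$ and $Q$ are tame, then $P\times Q$ is tame.
\item If $P$ is tame, then $\UU(P)$ is tame.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) If $f\colon[\omega]^k\to\omega$ were bad, the natural numbers $f(\{i,\dots,i+k-1\})$, for $i\in\omega$, would form a strictly decreasing sequence.

(ii) If $f$ is a bad array in $P$, then $h\circ f$ is a bad array in $Q$.

(iii) Let $f\colon[\omega]^k\to P\times Q$ be bad. Color each $s\in[\omega]^{k+1}$ by a coordinate in which $f(s^-)\leq f(s^+)$ fails. By Ramsey's Theorem, all members of $[H]^{k+1}$ receive the same coordinate, for some infinite $H$. Identify $H$ with $\omega$ by its increasing enumeration. Then that coordinate of $f$, restricted to $[H]^k$, is a bad array in $P$ or in $Q$.

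(iv) Let $f\colon[\omega]^k\to\UU(P)$ be bad. For each $s\in[\omega]^{k+1}$ we have $f(s^-)\nsupseteq f(s^+)$, so we can choose
\[
g(s)\in f(s^+)\smallsetminus f(s^-).
\]
Given $t\in[\omega]^{k+2}$, let $u\coloneqq(t^-)^+=(t^+)^-$. The upset $f(u)$ contains $g(t^-)$ but not $g(t^+)$, whence $g(t^-)\nleq g(t^+)$. Thus $g$ is a bad array in $P$.
\end{proof}

A \textit{finite family} in $P$ is a tuple $a=(a_i)_{i\in I}$ of elements of $P$, not necessarily distinct, indexed by a finite and possibly empty set $I$. We put
\[
\up a\coloneqq\up\{a_i\colon i\in I\}\qquad\text{and}\qquad |a|_U\coloneqq|\{i\in I\colon a_i\in U\}|\quad\text{for }U\in\UU(P).
\]

\begin{defi}
The \textit{profile} of a finite family $a$ in $P$ is the set
\[
\rho(a)\coloneqq\{(U,m)\in\UU(P)\times\omega\colon |a|_U\leq m\}.
\]
\end{defi}

The inequality $|a|_U\leq m$ stays true if $U$ shrinks or $m$ grows. Hence $\rho(a)$ is an upset of $\UU(P)\times\omega$, that is, $\rho(a)\in\UU(\UU(P)\times\omega)$.

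\begin{Lemma}\label{matching}
Let $a=(a_i)_{i\in I}$ and $b=(b_j)_{j\in J}$ be finite families in a poset $P$. If $\up a\supseteq\up b$ and $\rho(a)\supseteq\rho(b)$, then there is a surjection $h\colon J\to I$ such that $a_{h(j)}\leq b_j$ for all $j\in J$.
\end{Lemma}
\begin{proof}
For every upset $U$ we have $(U,|b|_U)\in\rho(b)\subseteq\rho(a)$, so $|a|_U\leq|b|_U$. Let $N_i\coloneqq\{j\in J\colon a_i\leq b_j\}$. Given $S\subseteq I$, the choice $U\coloneqq\up\{a_i\colon i\in S\}$ yields
\[
|S|\leq|a|_U\leq|b|_U=\Big|\bigcup_{i\in S}N_i\Big|.
\]
By Hall's Theorem there is an injection $e\colon I\to J$ with $a_i\leq b_{e(i)}$ for all $i\in I$. Set $h(e(i))\coloneqq i$, which already makes $h$ onto. For each remaining $j\in J$ we have $b_j\in\up b\subseteq\up a$, so we can choose $h(j)\in I$ with $a_{h(j)}\leq b_j$.
\end{proof}

\section{Bi-G\"odel algebras and co-trees}\label{Sec bg}

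A \textit{bi-Heyting algebra} is a bounded distributive lattice with binary operations $\to$ and $\gets$ such that
\[
c\leq a\to b\iff a\land c\leq b\qquad\text{and}\qquad a\gets b\leq c\iff a\leq b\lor c.
\]
It is a \textit{bi-G\"odel algebra} if it satisfies $(p\to q)\lor(q\to p)\approx1$. These algebras form a finitely axiomatizable variety $\bg$ (see \cite[Sec.~2]{BMM}). As usual, a formula $\varphi$ is identified with the equation $\varphi\approx 1$, and SI stands for subdirectly irreducible.

For a finite poset $\X$, let $\X^*$ be the lattice $(Up(\X),\subseteq)$, viewed as a bi-Heyting algebra. A \textit{co-tree} is a poset that has a greatest element, its \textit{co-root}, and in which every $\up x$ is a chain. A map $f\colon\Y\to\X$ between posets is a \textit{bi-p-morphism} if
\[
f[\up y]=\up f(y)\qquad\text{and}\qquad f[\down y]=\down f(y)\qquad\text{for all }y\in\Y.
\]
For instance, every order preserving surjection between chains is a bi-p-morphism. We write $\X\leq_p\Y$ if there is a bi-p-morphism from $\Y$ onto $\X$. Bi-p-morphisms compose and the bijective ones are isomorphisms, so $\leq_p$ is a partial order on finite co-trees taken up to isomorphism.

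\begin{Theorem}[{\cite[Sec.~2, Thms.~3.1 \& 3.6]{BMM}}]\label{duality}
Up to isomorphism, the finite SI bi-G\"odel algebras are the algebras $\X^*$ with $\X$ a finite co-tree. If $\X\leq_p\Y$ for finite co-trees $\X$ and $\Y$, then $\X^*$ embeds into $\Y^*$.
\end{Theorem}

The \textit{combs} are defined recursively (see Figure \ref{fig}). The comb $\Cb_1$ is a chain $c_1'<c_1$. To obtain $\Cb_{n+1}$ from $\Cb_n$, add a point $c_{n+1}'$ incomparable to all points of $\Cb_n$, and then a new greatest element $c_{n+1}$. For $n\geq1$, let
\[
\T_n\coloneqq\{\X\colon\X\text{ is a finite co-tree with no subposet isomorphic to }\Cb_n\},
\]
where subposets carry the induced order. We identify isomorphic members of $\T_n$ and always order $\T_n$ by $\leq_p$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8, pt/.style={circle,fill=black,inner sep=1.5pt}]
\foreach \i in {1,2,3}{
  \node[pt,label=left:{$c_{\i}$}] (c\i) at (0.8*\i,0.8*\i) {};
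  \node[pt,label=right:{$c_{\i}'$}] (d\i) at (0.8*\i+0.6,0.8*\i-0.6) {};
  \draw (c\i)--(d\i);
}
\draw (c1)--(c2)--(c3);
\begin{scope}[xshift=9cm]
\node[pt] (r) at (0,2.8) {};
\node[pt,label=right:{stem}] (m) at (0,2.3) {};
\node[pt] (z) at (0,1.8) {};
\draw (r)--(m)--(z);
\foreach \i/\x in {1/-1.8,2/0,3/1.8}{
  \node[pt] (y\i) at (\x,1.2) {};
  \draw (z)--(y\i);
  \draw (\x,1.2)--(\x-0.7,0)--(\x+0.7,0)--cycle;
  \node at (\x,0.35) {$\X_{\i}$};
}
\end{scope}
\end{tikzpicture}
\caption{The comb $\Cb_3$, and a co-tree with three branches.}
\label{fig}
\end{figure}

Each comb has a \textit{subframe formula} $\beta(\Cb_n)$, and we set
\[
\V_n\coloneqq\{\A\in\bg\colon\A\models\beta(\Cb_n)\}.
\]
This variety is finitely axiomatizable. Only the following two properties of $\beta(\Cb_n)$ will matter.

\begin{Theorem}\label{criterion}
\leavevmode
\begin{enumerate}[\normalfont (i)]
\item \textup{\cite[Lem.~4.24]{BMM}} For a finite co-tree $\X$ and $n\geq1$, we have $\X^*\in\V_n$ iff $\X\in\T_n$.
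\item \textup{\cite[Thm.~5.1 \& Cor.~5.31]{BMM}} A variety $\V\subseteq\bg$ is locally finite iff $\V\subseteq\V_n$ for some $n\geq1$.
\end{enumerate}
\end{Theorem}

\section{Counting the locally finite varieties}\label{Sec counting}

This section proves the algebraic form of (C1) and (C2).

\begin{Theorem}[Martins]\label{main}
Every locally finite variety of bi-G\"odel algebras is finitely axiomatizable, and the number of these varieties is exactly $\aleph_0$.
\end{Theorem}

Let $\X$ be a finite co-tree. Start at the co-root and move down for as long as the current point has exactly one immediate predecessor. The points visited form a nonempty chain $S_\X$, the \textit{stem} of $\X$. The \textit{branches} of $\X$ are the co-trees $\down x$, where $x$ ranges over the immediate predecessors of the least point of the stem. They form a finite family $\br(\X)$, which is either empty or has at least two entries.

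The stem and the branches partition $\X$, and every point of the stem is above every point of every branch. Points of different branches are incomparable, because principal upsets are chains.

\begin{Lemma}\label{branches}
If $n\geq1$ and $\X\in\T_{n+1}$, then every branch of $\X$ belongs to $\T_n$.
\end{Lemma}
\begin{proof}
Suppose that some branch contains a copy of $\Cb_n$. There is a second branch. Adding one of its points and the co-root of $\X$ to that copy produces a copy of $\Cb_{n+1}$ in $\X$, a contradiction.
\end{proof}

So for $\X\in\T_{n+1}$ we may regard $\br(\X)$ as a finite family in the poset $\T_n$, and compute its upset and its profile there.

\begin{Lemma}\label{reflecting}
For every $n\geq1$, the map
\[
\kappa\colon\T_{n+1}\to\omega\times\UU(\T_n)\times\UU\big(\UU(\T_n)\times\omega\big),\qquad
\kappa(\X)\coloneqq\big(|S_\X|,\ \up\br(\X),\ \rho(\br(\X))\big),
\]
is order reflecting.
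\end{Lemma}
\begin{proof}
Suppose that $\kappa(\X)\leq\kappa(\Y)$, and write $\br(\X)=(\X_i)_{i\in I}$ and $\br(\Y)=(\Y_j)_{j\in J}$. Since $1\leq|S_\X|\leq|S_\Y|$, there is an order preserving surjection $g\colon S_\Y\to S_\X$, which is a bi-p-morphism of chains. The inequalities in the other two coordinates are the hypotheses of Lemma \ref{matching}. Hence there are a surjection $h\colon J\to I$ and, for each $j\in J$, a surjective bi-p-morphism $f_j\colon\Y_j\to\X_{h(j)}$.

Let $f\colon\Y\to\X$ be the union of $g$ and all the $f_j$. It maps $S_\Y$ onto $S_\X$ and, as $h$ is onto, it maps $\Y\smallsetminus S_\Y$ onto $\X\smallsetminus S_\X$. If $y\in S_\Y$, then $f[\up y]=g[\up y]=\up f(y)$ and
\[
f[\down y]=g[\down y\cap S_\Y]\cup f[\Y\smallsetminus S_\Y]=(\down f(y)\cap S_\X)\cup(\X\smallsetminus S_\X)=\down f(y).
\]
If $y\in\Y_j$, then $f[\down y]=f_j[\down y]=\down f(y)$ and
\[
f[\up y]=f_j[\up y\cap\Y_j]\cup g[S_\Y]=(\up f(y)\cap\X_{h(j)})\cup S_\X=\up f(y).
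\]
Thus $f$ is a surjective bi-p-morphism, and $\X\leq_p\Y$.
\end{proof}

\begin{Proposition}\label{tame}
For every $n\geq1$, the poset $\T_n$ is tame. In particular, it is a WPO.
\end{Proposition}
\begin{proof}
The only member of $\T_1$ is the one-point co-tree, so $\T_1$ is tame. If $\T_n$ is tame, then so is the codomain of $\kappa$, by parts (i), (iii) and (iv) of Lemma \ref{closure}. By Lemmas \ref{reflecting} and \ref{closure}.(ii), $\T_{n+1}$ is then tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\V\subseteq\bg$ be a locally finite variety. By Theorem \ref{criterion}.(ii), we have $\V\subseteq\V_n$ for some $n$, and $\V_n$ is itself locally finite. Suppose that $\V$ is not finitely axiomatizable. Then every finitely axiomatizable variety containing $\V$ refutes some equation valid in $\V$. Starting from $\V_n$ and adding one such equation at a time, we obtain an infinite chain of varieties
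\[
\V_n=\W_0\supsetneq\W_1\supsetneq\W_2\supsetneq\cdots.
\]
The equation added to $\W_i$ fails in a finitely generated, hence finite, member of $\W_i$. By subdirect decomposition, it fails in an SI quotient of that member. So Theorems \ref{duality} and \ref{criterion}.(i) give, for each $i\in\omega$, a co-tree $\X_i\in\T_n$ with
\[
\X_i^*\in\W_i\smallsetminus\W_{i+1}.
\]
By Proposition \ref{tame}, there are $i<j$ with $\X_i\leq_p\X_j$. Then $\X_i^*$ embeds into $\X_j^*\in\W_j\subseteq\W_{i+1}$, so $\X_i^*\in\W_{i+1}$. This contradiction shows that $\V$ is finitely axiomatizable.

There are countably many finite sets of equations, so $\bg$ has at most $\aleph_0$ locally finite subvarieties. Finally, if $n<m$, then $\Cb_n$ has fewer points than $\Cb_m$, and Theorem \ref{criterion}.(i) gives $\Cb_n^*\in\V_m\smallsetminus\V_n$. Hence the locally finite varieties $\V_1,\V_2,\dots$ are pairwise distinct, and the number is exactly $\aleph_0$.
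\end{proof}

\begin{Remark}
Although BPOs are not needed above, the same maps recover the statements about them in \cite{Martins}. Complementation identifies $\UU(P)$ with the downsets of $P$ under inclusion, and the four parts of Lemma \ref{closure} are well known to hold with ``BPO'' in place of ``tame'' (see \cite{Pequignot}). So the proof of Proposition \ref{tame} also shows that every $\T_n$ is a BPO, which is \cite[Prop.~4.10]{Martins}. Likewise, Lemma \ref{matching} says that $a\mapsto(\up a,\rho(a))$ is order reflecting on finite multisets under the projectivity relation. This yields the transfer theorem \cite[Thm.~2.12]{Martins} without Higman's Lemma.
\end{Remark}

\end{document}
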